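\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Tmin}{\mathcal{T}_{\min}}
\newcommand{\Teval}{\mathcal{T}_{\mathrm{eval}}}

\title{A Short Proof of Nearly Optimal Submodular Sparsification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F=\sum_{i=1}^m f_i$ be a sum of nonnegative submodular functions on $n$ elements. Bao, Cai, Chen, He, and Zhang~\cite{BCCHZ26} proved that $F$ has a $(1\pm\eps)$-sparsifier with $O(n^2\log n/\eps^2)$ terms, that $O(nk\log n/\eps^2)$ terms suffice for queries of size at most $k$, and that both sparsifiers can be found in polynomial time. We give a short proof of both theorems, with the same guarantees and a faster algorithm.

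The simplification comes from new sampling weights. For each element $u$, we follow the minimizer of $xF(T)+|T|$ over sets $T\ni u$ as $x$ grows, and integrate $f_i$ along this chain of sets. We then do the same for complements. Only the sum $F$ is ever minimized. One elementary lemma about these minimizers replaces the theory of block min-cut functions, ground-state decompositions, and coordinate prices in the original proof.
\end{abstract}

\section{Introduction}

A sparsifier replaces a long sum by a few reweighted terms while nearly preserving every value of interest. The model result is the theorem of Bencz\'ur and Karger~\cite{BK96} that $O(n\log n/\eps^2)$ edges preserve all cuts of an undirected graph. We consider its analogue for submodular functions.

Let $V=[n]$. A function $f:2^V\to\R_{\ge0}$ is \emph{submodular} if $f(A\cup B)+f(A\cap B)\le f(A)+f(B)$ for all $A,B\subseteq V$. Given such functions $f_1,\dots,f_m$ with sum $F$, we seek $w\in\R_{\ge0}^m$ for which $\widetilde F=\sum_i w_if_i$ satisfies
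\begin{equation}\label{eq:goal}
  |\widetilde F(S)-F(S)|\le\eps F(S),
\end{equation}
either for all $S\subseteq V$ or for all $S$ with $|S|\le k$. The \emph{size} of $\widetilde F$ is the number of nonzero $w_i$. Directed cuts force size $\Omega(n^2)$ in the first setting~\cite{CKP17} and $\Omega(nk)$ in the second~\cite{BCCHZ26}. Bao et al.~\cite{BCCHZ26} matched both bounds up to a factor $O(\log n/\eps^2)$. Our purpose is to reach their upper bounds by a simpler route.

\subsection{Main results}

\begin{theorem}[Informal version of Theorem~\ref{thm:all}]\label{inf:all}
For every sum of nonnegative submodular functions on $n$ elements, a randomized polynomial-time algorithm finds, with high probability, a reweighting of size $O(n^2\log n/\eps^2)$ that satisfies~\eqref{eq:goal} for all $S\subseteq V$.
\end{theorem}

\begin{theorem}[Informal version of Theorem~\ref{thm:small}]\label{inf:small}
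If~\eqref{eq:goal} is required only for $|S|\le k$, the size can be reduced to $O(nk\log n/\eps^2)$.
\end{theorem}

Both statements are due to~\cite{BCCHZ26}. As in that paper, we assume neither symmetry nor monotonicity, compute the sampling weights deterministically, and sample each component independently once.

The new weights are also cheaper to compute. Let $\Teval$ be the time to evaluate one $f_i$. Let $\Tmin$ be the time to minimize a submodular function on $n$ elements with a unit-cost oracle, which is polynomial in $n$~\cite{Sch00,IFF01}. For Theorem~\ref{inf:all} we need time $O(n^2\Tmin(m\Teval+n))$, compared with $O(mn^3\Tmin^2(\Teval+n))$ in~\cite{BCCHZ26}. For Theorem~\ref{inf:small} we save a factor of $\Tmin$.

\subsection{Techniques}

The weights of~\cite{BCCHZ26} are built from the block min-cut functions $f_i^{\to}(A,B)=\min\{f_i(T):A\subseteq T\subseteq V\setminus B\}$. That proof shows that these functions are submodular in each argument and have increasing differences. It then decomposes the sums $\sum_i f_i^{\to}(u,\cdot)$ and $\sum_i f_i^{\to}(\cdot,v)$ into minimum-ratio chains, extracts price vectors in their base polytopes, and compares these with prices attached to the query. We need none of these steps.

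\begin{itemize}[leftmargin=*]
\item \textbf{Minimizing the sum instead of summing minima.} We take minimizers of $F$ plus a cardinality penalty and simply \emph{evaluate} each $f_i$ on them. The total weight is then the integral of a derivative.
\item \textbf{Averaging instead of monotonicity.} Along a chain of minimizers, $f_i$ may go up and down, whereas the functions $f_i^{\to}$ are monotone. This does no harm. Every sufficiently early set of the chain serves our purpose, and on one of them $f_i$ is at most its average.
\item \textbf{One analysis for both theorems.} For $|S|\le k$ we stop some of the integrals early. No capped decomposition and no second chaining argument is needed.
\end{itemize}

\subsection{Related work}

\paragraph{Sparsifying sums of submodular functions.}
Rafiey and Yoshida~\cite{RY22} gave bounds depending on the number of vertices of the base polytopes. Nearly linear size is known for symmetric components~\cite{JLLS23} and for monotone ones~\cite{KPS24}. For general components, Kenneth and Krauthgamer~\cite{KK24} obtained $O(n^3/\eps^2)$ by bounding $f_i(S)$ through minimum cuts between pairs of elements. The only earlier proofs of the near-quadratic bound that we know of are the two in~\cite{BCCHZ26}: the one described above, and a variant using Gibbs distributions.

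\paragraph{Ideas retained from the original proof.}
Our concentration step is the \emph{positive chaining} of~\cite{BCCHZ26}, including its stopping rule and the set identity behind~\eqref{eq:residual}. Block minima still occur there, but we use only that a minimum grows when constraints are added. We also take from~\cite{BCCHZ26} the use of two chains per element, the endpoint normalization, the form of the tail bound, and, for $|S|\le k$, the budget $2k-1$ and the idea of hashing the complement of the query. No result of that paper is assumed.

\paragraph{Parametric minimization.}
The nesting of our minimizers is a case of the monotonicity theorem of Topkis~\cite{Top78}, and such chains are the subject of the theory of principal partitions~\cite{Fuj09}. Minimizers forced to contain a given element appear in Fujishige's principal structure~\cite{Fuj80}. We compute the chains by the method of Eisner and Severance~\cite{ES76}. The facts we need are proved below.

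\subsection{Discussion}

Our weight for $f_i$ is a nonnegative combination of its values on $O(n^2)$ sets, and the sets and coefficients depend only on $F$. It is therefore unaffected by how the rest of $F$ is split into components. We do not settle whether the factor $\log n$ can be removed, or whether nearly linear time is possible.

\paragraph{Organization.}
Section~\ref{sec:overview} defines the minimizers and explains their role. Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:all} and~\ref{sec:small} prove the two theorems, and the appendices contain two routine verifications.

\section{Overview}\label{sec:overview}

\paragraph{Conventions.}
From now on $n\ge2$ and $f_i(\varnothing)=f_i(V)=0$ for all $i$. Appendix~\ref{app:pre} reduces the general case to this one.

\begin{definition}[Hulls and cores]
Let $A\subseteq V$ and $\lambda>0$. The \emph{hull} $A^\lambda$ is a minimizer of $\lambda F(T)+|T\setminus A|$ over $T\supseteq A$. The \emph{core} $A_\lambda$ is a minimizer of $\lambda F(T)+|A\setminus T|$ over $T\subseteq A$. Ties are broken arbitrarily.
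\end{definition}

Fix a query $S$. Comparing with $T=S$ shows that $D=S^\lambda\setminus S_\lambda$ has at most $2\lambda F(S)$ elements. We will show that $D$ and $S\cap D$ determine every $f_i(S)$ up to an error $p_i/\lambda$, where $p_i$ is the sampling weight of $f_i$.

The reason is that $S^\lambda$ contains all hulls $\{u\}^x$ with $u\in S$ and $x<\lambda$. Choose for each $u$ the hull on which $f_i$ is smallest. Their union $Z$ lies between $S$ and $S^\lambda$, and $f_i(Z)$ is small. Cores give a similar set $Y$ between $S_\lambda$ and $S$. Any $T$ that agrees with $S$ on $D$ satisfies $S=Y\cup(T\cap Z)$, so $f_i(S)$ is not much larger than the least such $f_i(T)$. Doubling $\lambda$ repeatedly gives finer approximations with longer descriptions, which is what chaining requires.

\section{Preliminaries}\label{sec:prelim}

We write $\overline S=V\setminus S$, use natural logarithms, and set $0/0=0$.

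\paragraph{Sampling and concentration.}
Fix $\eps,\delta\in(0,1)$ and let $\Lambda=40\eps^{-2}\log(32n/\delta)$. To \emph{sample with weights} $p\in\R_{\ge0}^m$ is to choose the $w_i$ independently, with $w_i=1/\pi_i$ with probability $\pi_i=\min\{1,\Lambda p_i\}$ and $w_i=0$ otherwise. The following Bernstein-type bound is verified in Appendix~\ref{app:tail}.

\begin{lemma}\label{lem:tail}
Let $z\in\R_{\ge0}^m$ have $R(z):=\max_i z_i/p_i<\infty$, and let $\ell\ge1$. With probability at least $1-2\bigl(\frac{\delta}{32n}\bigr)^\ell$,
\[
  \Bigl|\sum_i(w_i-1)z_i\Bigr|\le\frac\eps2\sum_i z_i+\frac{\eps}{20}\,\ell\,R(z).
\]
\end{lemma}

\paragraph{Submodular functions.}
If $f$ is submodular, so is $T\mapsto f(\overline T)$. If $f$ is also nonnegative, then
\begin{equation}\label{eq:subadd}
  f(A\cup B)\le f(A)+f(B)\qquad\text{and}\qquad f(A\cap B)\le f(A)+f(B).
\end{equation}

\section{Sparsification for All Queries}\label{sec:all}

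The algorithm samples with the weights
\begin{equation}\label{eq:weights}
  p_i=\sum_{u\in V}\int_0^\infty f_i\bigl(\{u\}^x\bigr)\dd x
     +\sum_{v\in V}\int_0^\infty f_i\bigl((V\setminus\{v\})_x\bigr)\dd x .
\end{equation}

\begin{theorem}\label{thm:all}
The weights~\eqref{eq:weights} satisfy $\sum_ip_i\le2n(n-1)$ and can be computed deterministically in time $O(n^2\Tmin(m\Teval+n))$. With probability at least $1-\delta$, sampling with these weights gives a function $\widetilde F$ of size $O(\eps^{-2}n^2\log(2n/\delta))$ that satisfies~\eqref{eq:goal} for all $S\subseteq V$.
\end{theorem}

Section~\ref{sec:hulls} proves the basic facts about hulls. Section~\ref{sec:sandwich} derives the one property of the weights that chaining needs, and Section~\ref{sec:chain} completes the proof.

\subsection{Properties of hulls and cores}\label{sec:hulls}

For $\lambda\ge0$, let $\phi_A(\lambda)=\min_{T\supseteq A}\{\lambda F(T)+|T\setminus A|\}$.

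\begin{lemma}\label{lem:hull}
For every $A\subseteq V$, every $\lambda>0$, and every choice of minimizers, the following hold.
\begin{enumerate}[leftmargin=*]
\item \textbf{(Nesting)} Let $0<x<\lambda$. If $A\subseteq S$, then $A^x\subseteq S^\lambda$. If $A\supseteq S$, then $A_x\supseteq S_\lambda$.
\item \textbf{(Total value)} $\int_0^\lambda F(A^x)\dd x=\phi_A(\lambda)\le n-|A|$, and $\int_0^\lambda F(A_x)\dd x\le|A|$.
\item \textbf{(Total size)} $|A^\lambda\setminus A|\le\lambda F(A)$ and
\[
  \sum_{x\in\{\lambda,2\lambda,4\lambda,\dots\}}\frac{|A^x\setminus A|}{x}\le2F(A).
\]
The same bounds hold for $|A\setminus A_\lambda|$ and $|A\setminus A_x|$.
\end{enumerate}
\end{lemma}

\begin{proof}
A core of $A$ is the complement of a hull of $\overline A$ for the function $T\mapsto F(\overline T)$, so it suffices to treat hulls.

\smallskip\noindent\textbf{Item 1.}
Let $P=A^x$ and $Q=S^\lambda$, so that $P\cap Q\supseteq A$ and $P\cup Q\supseteq S$. Optimality of $P$, submodularity, and optimality of $Q$ give, in this order,
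\[
  \frac{|P\setminus Q|}{x}\le F(P\cap Q)-F(P)\le F(Q)-F(P\cup Q)\le\frac{|P\setminus Q|}{\lambda}.
\]
Since $x<\lambda$, the set $P\setminus Q$ is empty. In particular, $x\mapsto A^x$ is a step function.

\smallskip\noindent\textbf{Item 2.}
The function $\phi_A$ is a minimum of finitely many affine functions, and $\phi_A(0)=0$. Away from its breakpoints, its derivative at $x$ is the slope $F(A^x)$ of the minimizing line. This gives the identity, and $T=V$ gives the bound.

\smallskip\noindent\textbf{Item 3.}
Taking $T=A$ gives $|A^\lambda\setminus A|\le\phi_A(\lambda)\le\lambda F(A)$. Taking $T=A^x$ gives $\phi_A(2x)\le2\phi_A(x)-|A^x\setminus A|$, that is,
\[
  \frac{|A^x\setminus A|}{x}\le2\left(\frac{\phi_A(x)}{x}-\frac{\phi_A(2x)}{2x}\right).
\]
The sum telescopes to at most $2\phi_A(\lambda)/\lambda\le2F(A)$.
\end{proof}

\begin{claim}[Computing a chain]\label{clm:time}
For any $A$, the step functions $x\mapsto A^x$ and $x\mapsto A_x$, and the values of all $f_i$ on them, can be computed in time $O(n\Tmin(m\Teval+n))$.
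\end{claim}

\begin{proof}
Again we treat hulls. If $F(A)=0$, then $A^x=A$ for all $x$. Otherwise put $t=1/x$ and consider the lower envelope of the lines $F(T)+t|T\setminus A|$ for $T\supseteq A$. The set $V$ is optimal at $t=0$, and $A$ is optimal for $t\ge F(A)$.

Suppose $P$ and $Q$ are optimal at the left and right ends of an interval, with $|P|>|Q|$. Compute a minimizer $T$ at the point where their lines cross. If $T$ ties with them, then by concavity these two lines form the envelope on the interval. If not, then $|P|>|T|>|Q|$, and we recurse on the two subintervals. Starting from $[0,F(A)]$, this takes fewer than $2n$ submodular minimizations, and each oracle call costs $O(m\Teval+n)$.
\end{proof}

\subsection{The sandwich property}\label{sec:sandwich}

\begin{definition}
Weights $p$ \emph{sandwich} $S$ at scale $\lambda$ if for every $i$ there are sets $Y,Z$, which may depend on $i$, such that
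\[
  S_\lambda\subseteq Y\subseteq S\subseteq Z\subseteq S^\lambda
  \qquad\text{and}\qquad f_i(Y)+f_i(Z)\le p_i/\lambda .
\]
\end{definition}

\begin{claim}\label{clm:sandwich}
The weights~\eqref{eq:weights} sandwich every $S\notin\{\varnothing,V\}$ at every scale $\lambda>0$.
\end{claim}

\begin{proof}
Fix $i$. For each $u\in S$, let $Z_u$ minimize $f_i$ among the hulls $\{u\}^x$ with $0<x<\lambda$. Put $Z=\bigcup_{u\in S}Z_u$. Nesting gives $S\subseteq Z\subseteq S^\lambda$. By~\eqref{eq:subadd}, and because a minimum is at most an average,
\begin{equation}\label{eq:Z}
  f_i(Z)\le\sum_{u\in S}f_i(Z_u)\le\frac1\lambda\sum_{u\in S}\int_0^\lambda f_i\bigl(\{u\}^x\bigr)\dd x .
\end{equation}
Likewise, for $v\notin S$ let $Y_v$ minimize $f_i$ among the cores $(V\setminus\{v\})_x$ with $0<x<\lambda$, and put $Y=\bigcap_{v\notin S}Y_v$. Then $S_\lambda\subseteq Y\subseteq S$, and $\lambda f_i(Y)$ is at most the second sum in~\eqref{eq:weights}.
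\end{proof}

\subsection{Chaining and proof of Theorem~\ref{thm:all}}\label{sec:chain}

We state the sampling step for queries of size at most $k$, so that it serves both theorems.

\begin{lemma}\label{lem:chain}
Let $1\le k\le n$ and $M\ge1$. Suppose that $\sum_ip_i\le M$, and that $p$ sandwiches every $S$ with $|S|\le k$ and $F(S)>0$ at every scale $0<\lambda\le k/F(S)$. Then, with probability at least $1-\delta$, sampling with $p$ gives a function $\widetilde F$ of size at most $2\Lambda M$ that satisfies~\eqref{eq:goal} for all $|S|\le k$.
\end{lemma}

\begin{proof}
If $F(S)=0$, then every $f_i(S)$ is zero and~\eqref{eq:goal} holds. Fix $S$ with $|S|\le k$ and $F(S)>0$.

\smallskip\noindent\textbf{Step 1: Scales.}
Choose $J$ with $2^J>k$, and set
\[
  \lambda_j=\frac{2^{j-J}k}{F(S)},\qquad D_j=S^{\lambda_j}\setminus S_{\lambda_j}\quad(0\le j\le J),\qquad D_{J+1}=S^{\lambda_J}.
\]
By Lemma~\ref{lem:hull}, we have $\varnothing=D_0\subseteq D_1\subseteq\dots\subseteq D_{J+1}$ and $|D_{J+1}|\le2k$, and
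\begin{equation}\label{eq:cost}
  \sum_{j=1}^{J+1}\frac{|D_j|}{\lambda_{j-1}}
  \le2\sum_{j=1}^{J}\frac{|D_j|}{\lambda_j}+\frac{2k}{\lambda_J}
  \le8F(S)+2F(S)=10F(S).
\end{equation}

\smallskip\noindent\textbf{Step 2: Increments.}
Let $g_{i,j}=\min\{f_i(T):T\cap D_j=S\cap D_j\}$ for $j\le J$, and let $g_{i,J+1}=f_i(S)$. Then $0=g_{i,0}\le g_{i,1}\le\dots\le g_{i,J+1}$. For $j\le J$, take $T$ attaining $g_{i,j}$ and take the sets $Y,Z$ for $f_i$ at scale $\lambda_j$. Since $T$ agrees with $S$ on $Z\setminus Y\subseteq D_j$, we have $S=Y\cup(T\cap Z)$. By~\eqref{eq:subadd},
\begin{equation}\label{eq:residual}
  f_i(S)\le f_i(Y)+f_i(T)+f_i(Z)\le g_{i,j}+p_i/\lambda_j .
\end{equation}
For $1\le j\le J+1$, define $z^{(j)}\in\R_{\ge0}^m$ by $z^{(j)}_i=g_{i,j}-g_{i,j-1}$. Then $\sum_jz_i^{(j)}=f_i(S)$, and~\eqref{eq:residual} gives $R(z^{(j)})\le1/\lambda_{j-1}$.

\smallskip\noindent\textbf{Step 3: Union bound.}
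If $D_j=\varnothing$, then $z^{(j)}=0$. In general, $z^{(j)}$ is determined by $D_j$, its two subsets $D_{j-1}$ and $S\cap D_j$, and whether $j=J+1$ (in which case $S\cap D_j=S$). So, over all queries and all $j$, at most $2(4n)^\ell$ vectors arise with $|D_j|=\ell$. Apply Lemma~\ref{lem:tail} to each of them with this $\ell$. The total failure probability is at most
\[
  \sum_{\ell\ge1}4(4n)^\ell\Bigl(\frac{\delta}{32n}\Bigr)^\ell\le\frac{4\delta}7 .
\]
If no failure occurs, then summing over $j$ and using~\eqref{eq:cost} gives, for every query at once,
\[
  |\widetilde F(S)-F(S)|\le\frac\eps2F(S)+\frac\eps{20}\sum_{j=1}^{J+1}\frac{|D_j|}{\lambda_{j-1}}\le\eps F(S).
\]
Finally, the size $N$ of $\widetilde F$ satisfies $\E\,2^N=\prod_i(1+\pi_i)\le e^{\Lambda M}$. Hence $\Pr[N>2\Lambda M]\le(e/4)^{\Lambda M}\le\delta/32$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Summing~\eqref{eq:weights} over $i$ replaces $f_i$ by $F$. Each of the resulting $2n$ integrals is at most $n-1$ by Lemma~\ref{lem:hull}. Claim~\ref{clm:time} gives the running time. By Claim~\ref{clm:sandwich}, Lemma~\ref{lem:chain} applies with $k=n$ and $M=2n(n-1)$.
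\end{proof}

\section{Sparsification for Queries of Bounded Cardinality}\label{sec:small}

\begin{theorem}\label{thm:small}
Let $1\le k\le n$. Weights with $\sum_ip_i\le6nk$ can be computed deterministically in time $O(n^3k\,\Tmin(m\Teval+n))$ such that, with probability at least $1-\delta$, sampling with them gives a function $\widetilde F$ of size $O(\eps^{-2}nk\log(2n/\delta))$ that satisfies~\eqref{eq:goal} for all $|S|\le k$.
\end{theorem}

\paragraph{Proof outline.}
We make each half of~\eqref{eq:weights} cheaper while keeping the sandwich property for small queries. The hull integrals are stopped early. The cores exclude one of $2k$ hash classes instead of one of $n$ elements.

\subsection{The sampling weights}

We use two classical facts. First, for submodular $f$ with $f(\varnothing)=0$, the Lov\'asz extension $y\mapsto\int_0^\infty f(\{v:y_v\ge\theta\})\dd\theta$ is convex and positively homogeneous on $\R_{\ge0}^V$~\cite{Lov83}. Thus
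\begin{equation}\label{eq:lovasz}
  \int_0^\infty f(\{v:y_v\ge\theta\})\dd\theta\le\sum_r\alpha_rf(C_r)
  \qquad\text{if }y=\sum_r\alpha_r\mathbf 1_{C_r}\text{ with all }\alpha_r\ge0 .
\end{equation}
Second, fix a prime $n<q\le2n$. Let $\mathcal H$ be the family of maps $h(v)=((av+b)\bmod q)\bmod 2k$ on $V$, indexed by $1\le a<q$ and $0\le b<q$. For distinct $u,v\in V$ and uniform $h\in\mathcal H$, we have $\Pr[h(u)=h(v)]\le1/(2k)$~\cite{CW79}.

Let $B(h,c)=V\setminus h^{-1}(c)$ and $\tau_u=\sup\{x:\phi_{\{u\}}(x)\le2k-1\}\in(0,\infty]$. The weights are $p_i=p_i'+p_i''$, where
\[
  p_i'=\sum_{u\in V}\int_0^{\tau_u}f_i\bigl(\{u\}^x\bigr)\dd x,
  \qquad
  p_i''=\frac{2}{|\mathcal H|}\sum_{h\in\mathcal H}\sum_{c=0}^{2k-1}\int_0^\infty f_i\bigl(B(h,c)_x\bigr)\dd x .
\]

\subsection{Proof of Theorem~\ref{thm:small}}

\begin{proof}
Lemma~\ref{lem:hull} gives $\sum_ip_i'\le n(2k-1)$ and $\sum_ip_i''\le4nk$. There are $O(n^2k)$ chains, and $\tau_u$ can be read off from the chain of $\{u\}$, so Claim~\ref{clm:time} gives the running time. By Lemma~\ref{lem:chain}, it remains to check the sandwich property. Fix $i$, a query $S$ with $|S|\le k$ and $F(S)>0$, and $0<\lambda\le k/F(S)$.

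\smallskip\noindent\textbf{The set $Z$.}
For $u\in S$, taking $T=S$ gives $\phi_{\{u\}}(\lambda)\le\lambda F(S)+|S|-1\le2k-1$, so $\lambda\le\tau_u$. Hence the set $Z$ in~\eqref{eq:Z} satisfies $f_i(Z)\le p_i'/\lambda$.

\smallskip\noindent\textbf{The set $Y$.}
Consider the pairs $(h,c)$ with $c\notin h(S)$, that is, with $S\subseteq B(h,c)$. For each of them, let $Y_{h,c}$ minimize $f_i$ among the cores $B(h,c)_x$ with $0<x<\lambda$. Nesting gives $S_\lambda\subseteq Y_{h,c}\subseteq B(h,c)$. Summing over these pairs, put
\[
  y=\frac2{|\mathcal H|}\sum_{(h,c)}\mathbf 1_{V\setminus Y_{h,c}} .
\]
Then $y$ vanishes on $S_\lambda$. For $v\notin S$, the pairs with $c=h(v)$ give $y_v\ge2\Pr[h(v)\notin h(S)]\ge1$. So for every $\theta\in(0,1]$, the set $\{v:y_v<\theta\}$ lies between $S_\lambda$ and $S$. Let $Y$ minimize $f_i$ among these sets. Applying~\eqref{eq:lovasz} to the nonnegative function $T\mapsto f_i(\overline T)$ gives
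\[
  f_i(Y)\le\int_0^1f_i(\{v:y_v<\theta\})\dd\theta
  \le\frac2{|\mathcal H|}\sum_{(h,c)}f_i(Y_{h,c})\le\frac{p_i''}{\lambda}.
\]
Thus $f_i(Y)+f_i(Z)\le p_i/\lambda$.
\end{proof}

\appendix

\section{Normalizing the Endpoints}\label{app:pre}

This is the reduction used in~\cite{BCCHZ26}. Given arbitrary nonnegative submodular functions $f_i$, add two elements $a,b$ to $V$ and put $f_i'(T)=f_i(T\cap V)$. Then reset $f_i'$ to zero on $\varnothing$ and on $V\cup\{a,b\}$. The submodular inequality is an equality for nested pairs. For other pairs, the two reset sets can occur only as the intersection or the union. So $f_i'$ is still submodular. Since $f_i(S)=f_i'(S\cup\{a\})$ for all $S\subseteq V$, Theorems~\ref{thm:all} and~\ref{thm:small} with $n+2$ and $k+1$ in place of $n$ and $k$ imply Theorems~\ref{inf:all} and~\ref{inf:small}.

\section{Proof of Lemma~\ref{lem:tail}}\label{app:tail}

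We may assume $R=R(z)>0$. Let $X_i=(w_i-1)z_i$. If $z_i=0$ or $\pi_i=1$, then $X_i=0$. Otherwise $\pi_i=\Lambda p_i>0$, so $\E X_i=0$, $|X_i|\le R/\Lambda$, and $\E X_i^2\le z_iR/\Lambda$. Put $s=\eps\Lambda/(2R)$. Independence and the inequality $e^t\le1+t+t^2$ for $|t|\le1$ give
\[
  \E\exp\Bigl(\pm s\sum_iX_i\Bigr)\le\exp\Bigl(\frac{s^2R}{\Lambda}\sum_iz_i\Bigr)=\exp\Bigl(s\cdot\frac\eps2\sum_iz_i\Bigr).
\]
By Markov's inequality, each of the two tails has probability at most $\exp(-s\eps\ell R/20)=\bigl(\frac{\delta}{32n}\bigr)^\ell$. \qed

\end{document}
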